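\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ho}{\mathcal H}
\newcommand{\Ve}{\mathcal V}
\newcommand{\G}{\mathbb G}
\newcommand{\Ds}{\Delta_{sub}}
\newcommand{\Dt}{\widetilde\Delta}
\newcommand{\av}[1]{\left[\!\left[#1\right]\!\right]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{The third heat invariant of quaternionic contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the third coefficient $c_2$ in the small time expansion of the heat kernel of the intrinsic sublaplacian on a quaternionic contact manifold. It is a linear combination of six invariants formed from the qc scalar curvature, the Biquard torsion and the qc conformal curvature, and we find all six constants in every dimension. As an application, we show that the spectra of the sublaplacians on functions and on vertical vector fields together detect the qc-Einstein condition and determine the standard sphere among all compact qc manifolds.
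\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A subriemannian (SR) manifold $(M,\Ho,\langle\cdot,\cdot\rangle)$ is a connected manifold with a bracket generating distribution $\Ho$ and a metric on $\Ho$. The quaternionic contact (qc) manifolds of Biquard \cite{Biq} are SR manifolds of dimension $4n+3$ modelled on the quaternionic Heisenberg group. They include the sphere $\mathbb S^{4n+3}$ and all $3$-Sasakian manifolds. Their local geometry is described by four tensors derived from the Biquard connection: the qc scalar curvature $\kappa=8n(n+2)S$, two torsion tensors $T^0$ and $U$, and the qc conformal curvature $W$ \cite{IMV,IV}.

By \cite{BA,CHT}, the heat kernel of the intrinsic sublaplacian $\Ds$ of a qc manifold has an expansion
\[
p(t,q,q)\sim t^{-2n-3}\left(c_0(q)+c_1(q)t+c_2(q)t^2+\cdots\right),\qquad t\to0.
\]
Laaroussi \cite{La} computed the constant $c_0$ and proved that $c_1$ is a universal multiple of $\kappa$. He deduced that isospectral compact qc-Einstein manifolds share their dimension, Popp volume and qc scalar curvature. The coefficient $c_1$ has also been identified on CR manifolds \cite{BGS}, on three-dimensional contact manifolds \cite{Bar} and, after \cite{La}, on H-type foliations with horizontally parallel torsion \cite{BMLV}. To our knowledge $c_2$ has not been determined for qc manifolds. It is the first coefficient that can see $T^0$, $U$ and $W$.

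In this paper we prove that on every complete qc manifold
\[
\frac{c_2}{c_0}=\gamma_1S^2+\gamma_2|T^0|^2+\gamma_3|U|^2+\gamma_4|W|^2+\gamma_5\Ds S+\gamma_6\dv\dv T^0,
\]
we give $\gamma_1,\dots,\gamma_6$ explicitly, and we show that $\gamma_1,\gamma_4>0$ and $\gamma_2,\gamma_3<0$ (Theorem \ref{main}). In particular, the $L^2$-norm of $W$ is a spectral invariant of compact qc-Einstein manifolds. We also compute the trace of the corresponding coefficient for the sublaplacian on vertical vector fields (Theorem \ref{vertical}). This leads to a qc analogue of Patodi's theorem \cite{Pa}: the two spectra decide whether a compact qc manifold is qc-Einstein, and whether it is the standard sphere (Corollary \ref{patodi}). The characterizations of the sphere by the first eigenvalue in \cite{IPV1,IPV2} use only the scalar operator, but they assume pointwise conditions on curvature and torsion, which we do not.

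As in \cite{La}, we start from the perturbation expansion of \cite{CHT} in Kunkel's normal coordinates \cite{Ku}. We then follow the method of universal constants, familiar from Riemannian geometry \cite{Gi}. One constant is read off from the spectral expansion on the sphere due to Baudoin and Wang \cite{BW}. Four come from conformal deformations of the flat model, where we use the variational identity of Branson--\O rsted and Parker--Rosenberg \cite{BO,PR} (see \cite{St} for CR manifolds). The last one comes from a qc manifold fibred over Taub--NUT space.

Section \ref{sr} contains the heat kernel expansion in the form we need, and Section \ref{qc} collects facts on qc manifolds. In Section \ref{popp} we introduce the sublaplacians and study conformal deformations. The heat invariants and the spectral applications are treated in Section \ref{heat}.

\section{Subriemannian heat kernels}\label{sr}

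Let $M$ be a complete regular SR manifold of step two and Hausdorff dimension $Q$, equipped with a smooth positive measure. We consider operators
\[
D=\nabla_\Ho^*\nabla_\Ho-E,
\]
where $\nabla_\Ho$ is the horizontal part of a metric connection on a vector bundle and $E$ is a bounded smooth real function. The heat kernel of $D$ is denoted by $p_D$.

Fix a trivialization near $q\in M$ and privileged coordinates $\xi=(x,z)$ centered at $q$, with dilations $\delta_c(x,z)=(cx,c^2z)$. Taylor expansion of the coefficients gives $D\sim\sum_{l\ge0}D_l$, where $D_l$ has polynomial coefficients and raises the homogeneous order by $l-2$. The term $D_0=\Dt$ is the sublaplacian of the tangent group. Its heat kernel $K_t(\xi)$, taken with respect to $d\xi$ and with pole at $0$, is a Schwartz function. Put
\begin{equation}\label{rec}
k_0(t)=K_t\cdot\mathrm{Id},\qquad k_j(t)=-\sum_{l=1}^j\int_0^te^{-(t-s)\Dt}D_lk_{j-l}(s)\,ds .
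\end{equation}
For scalar operators the next statement is essentially contained in \cite{CHT}. We include a proof since we also need bundles and parameters.

\begin{prop}\label{expansion}
Let $\varrho$ be the density of the measure at $\xi=0$, and define
\[
a_j(D)(q):=k_{2j}(1,0)/K_1(0).
\]
Then for every $N$
\[
p_D(t,q,q)=\frac{K_1(0)}{\varrho\,t^{Q/2}}\Big(\sum_{j=0}^Na_j(D)(q)\,t^j+O(t^{N+1})\Big).
\]
The remainder is locally uniform in $q$ and in smooth parameters on which $D$ depends.
\end{prop}

\begin{proof}
We first show by induction that $k_j(t,\cdot)$ is a Schwartz function and that
\[
k_j(t,\xi)=t^{(j-Q)/2}k_j(1,\delta_{1/\sqrt t}\,\xi).
\]
By the induction hypothesis, $f(s)=D_lk_{j-l}(s)$ is $s^{j/2-1}$ times an $L^1$-normalized dilate of a Schwartz function. The integrand in \eqref{rec} is the group convolution $f(s)*K_{t-s}$. For $s\le t/2$ we let left-invariant derivatives fall on $K_{t-s}$, and for $s\ge t/2$ we let right-invariant derivatives fall on $f(s)$. Either family of derivatives, together with polynomial weights, defines the Schwartz topology. So the integral converges in that topology, and its homogeneity follows by scaling.

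Let $k=\chi\sum_{j\le N'}k_j$, where $\chi$ is a cutoff equal to $1$ near $0$ and $N'$ is large. By \eqref{rec}, the error $(\partial_t+D)k$ consists of terms $D_lk_j$ with $l+j>N'$, Taylor remainders of the same orders, and terms supported away from $0$. Its supremum is therefore $O(t^{(N'-1-Q)/2})$. Since $\|k_j(t)\|_{L^1}=O(t^{j/2})$, the measures $k(t)\,d\xi$ tend to the Dirac mass at $0$. Hence
\[
k(t)-\varrho\,p_D(t,\cdot,q)=\int_0^te^{-(t-s)D}(\partial_s+D)k(s)\,ds .
\]
By Kato's inequality and the maximum principle, $e^{-tD}$ has norm at most $e^{t\sup|E|}$ on $L^\infty$. Thus the right side is $O(t^{(N'+1-Q)/2})$. Finally $k_j(t,-x,z)=(-1)^jk_j(t,x,z)$, so the odd terms vanish at $0$. All these estimates are locally uniform in smooth parameters, including $q$.
\end{proof}

The numbers $a_j(D)(q)$ depend only on the germ of $D$ at $q$, so they are also defined for unbounded $E$.

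\section{Quaternionic contact manifolds}\label{qc}

\begin{defn}
A qc manifold is an SR manifold of dimension $4n+3$ on which, locally, $\Ho=\bigcap_{i=1}^3\ker\eta_i$ and $d\eta_i|_\Ho=2\omega_i$. Here $\omega_i=\langle I_i\cdot,\cdot\rangle$ for endomorphisms $I_i$ of $\Ho$ with $I_i^2=I_1I_2I_3=-\mathrm{Id}$.
\end{defn}

The Reeb fields $V_i$ are characterized by $\eta_i(V_j)=\delta_{ij}$ and $(V_i\lrcorner\, d\eta_j+V_j\lrcorner\, d\eta_i)|_\Ho=0$. They exist for $n\ge2$. For $n=1$ their existence is, as usual, part of the definition \cite{Du}. They form an oriented orthonormal frame of the vertical bundle $\Ve$. The Biquard connection $\nabla$ preserves $\Ho$, $\Ve$ and the $Sp(n)Sp(1)$-structure. We write $T$ and $R$ for its torsion and curvature.

Throughout the paper
\[
m:=2n,\qquad Q=2m+6 .
\]
We denote by $\{X_\alpha\}$ an $Sp(n)Sp(1)$-frame of $\Ho$, put $I^i_{\alpha\beta}=\omega_i(X_\alpha,X_\beta)$, and sum over repeated Greek indices. The squared norm of a tensor is the sum of the squares of all its components. The qc scalar curvature is $\kappa=\langle R(X_\alpha,X_\beta)X_\beta,X_\alpha\rangle$, and $S:=\kappa/(8n(n+2))$.

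The map $B\mapsto\sum_iB(I_i\cdot,I_i\cdot)$ on bilinear forms has eigenvalues $3$ and $-1$. The torsion $T(V_i,\cdot)|_\Ho$ is a linear expression in two trace-free symmetric forms $U$ and $T^0$, which lie in these two eigenspaces respectively. They are normalized by
\[
\mathrm{Ric}=(2n+2)T^0+(4n+10)U+2(n+2)S\langle\cdot,\cdot\rangle ,
\]
and $U=0$ if $n=1$. The manifold is \emph{qc-Einstein} if $T^0=U=0$. We write $\dv B=(\nabla_{X_\alpha}B)(X_\alpha,\dots)$ and use the following known results.

\begin{prop}[\cite{IMV,IV,IMV2}]\label{facts}\
\begin{enumerate}
\item The qc conformal curvature $W$ is the sum of $R|_\Ho$ and a universal linear expression in $S,T^0,U$. As a $(1,3)$-tensor it is conformally invariant.
\item All components of $T$ and $R$ are universal polynomials in $S,T^0,U,W$ and their covariant derivatives \cite[Theorems 2.4 and 3.1]{IV}.
\item $(n-1)\dv T^0+2(n+2)\dv U=(n-1)(2n+1)\,dS|_\Ho$.
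\item The $\mathfrak{sp}(1)$-part of $R$ is given by $R(\cdot,\cdot)V=2\sum_i\rho_i\,V_i\times V$ for $V\in\Ve$. The horizontal $2$-forms $F_i:=2(\rho_i|_\Ho+S\omega_i)$ satisfy
\[
F_i(X,I_iY)=-T^0(X,Y)-T^0(I_iX,I_iY)-4U(X,Y).
\]
\item The metric connection $\nabla'_ZV=\nabla_ZV+S\,Z_\Ve\times V$ on $\Ve$ has curvature $R'(X,Y)V=\sum_iF_i(X,Y)V_i\times V$ for $X,Y\in\Ho$ \cite[Section 4]{IMV2}.
\item On a qc-Einstein manifold $S$ is constant. The standard sphere has $T^0=U=W=0$ and $S=2$.
\end{enumerate}
\end{prop}

A conformal change makes $S,T^0,U$ vanish at any given point \cite{Ku}. At that point $W=R|_\Ho$ takes values in $\mathfrak{sp}(n)$ and satisfies the torsion-free first Bianchi identity. So $W$ is an algebraic hyperk\"ahler curvature tensor. Consequently (see \cite{Sa}), $S,T^0,U,W$ take values in real forms of the pairwise inequivalent irreducible $Sp(n)Sp(1)$-modules
\begin{equation}\label{modules}
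\mathbb C,\qquad \mathrm{Sym}^2\mathbb C^{2n}\otimes\mathrm{Sym}^2\mathbb C^2,\qquad\Lambda_0^2\mathbb C^{2n},\qquad\mathrm{Sym}^4\mathbb C^{2n},
\end{equation}
the third being absent for $n=1$.

The flat model is the quaternionic Heisenberg group $\G=\mathbb R^{4n}\times\mathbb R^3$, with
\begin{equation}\label{flat}
\eta_i=dz_i+I^i_{\alpha\beta}x_\alpha dx_\beta,\qquad X_\alpha=\partial_{x_\alpha}+\sum_iI^i_{\alpha\beta}x_\beta\partial_{z_i},\qquad V_i=\partial_{z_i}.
\end{equation}
This frame is parallel, $[X_\alpha,X_\beta]=-2\sum_iI^i_{\alpha\beta}V_i$ and $\Dt=-X_\alpha X_\alpha$. We fix a compact quotient $M_0$ of $\G$ by a lattice.

\section{Popp measure and sublaplacians}\label{popp}

The Popp measure is $\mathcal P=(16n)^{-3/2}d\sigma$, where $d\sigma$ is the volume form of the frame $\{X_\alpha,V_i\}$ \cite[Lemma 4.1]{La}. It is parallel, and $\tr T(X,\cdot)=0$ for horizontal $X$. Therefore $\dv X$ is the divergence with respect to $\mathcal P$, and the intrinsic sublaplacian is $\Ds=-\dv\nabla_\Ho$. We also use the conformal sublaplacian and the sublaplacian on vertical vector fields,
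\[
L=\Ds+\tfrac12m(m+2)S,\qquad \Ds^\Ve=\nabla_\Ho^*\nabla_\Ho:\Gamma(\Ve)\to\Gamma(\Ve).
\]
If $\eta$ and the metric are multiplied by $e^{2\epsilon\phi}$, then $\mathcal P$ is multiplied by $e^{Q\epsilon\phi}$, and $L$ becomes
\begin{equation}\label{cov}
L_\epsilon=e^{-(m+4)\epsilon\phi}\,L\,e^{(m+2)\epsilon\phi}
\end{equation}
(see \cite{Biq,IMV}). We apply this deformation to $M_0$, and a dot denotes $\partial_\epsilon$ at $\epsilon=0$. Let $\phi_{[3]}$ and $\phi_{[-1]}$ be the two components of the symmetric part of the Hessian $(X_\alpha X_\beta\phi)$. The transformation laws in \cite[Section 5]{IMV} give
\begin{equation}\label{lin}
\dot S=\tfrac2m\Dt\phi,\qquad\dot T^0=-2\phi_{[-1]},\qquad\dot U=-(\text{trace-free part of }\phi_{[3]}),
\end{equation}
and $W=0$ for all $\epsilon$.

\begin{lem}\label{hessian}
Let $\mathsf A=\|\Dt\phi\|^2$ and $\mathsf B=\sum_i\|V_i\phi\|^2$, with norms in $L^2(M_0)$. Then
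\[
\|\dot S\|^2=\frac4{m^2}\mathsf A,\qquad\|\dot T^0\|^2=3\mathsf A+4m(m+4)\mathsf B,\qquad\|\dot U\|^2=\frac{m-2}{4m}\mathsf A-m(m-2)\mathsf B,
\]
and $\dv\dv\dot T^0=-\frac32\Dt^2\phi+2m(m+4)\sum_iV_i^2\phi$.
\end{lem}

\begin{proof}
For $I\in\{\mathrm{Id},I_1,I_2,I_3\}$, integration by parts and one commutation give
\begin{multline*}
\int X_\alpha X_\beta\phi\cdot(IX_\beta)(IX_\alpha)\phi\\
=\int(IX_\beta)X_\beta\phi\cdot X_\alpha(IX_\alpha)\phi-2\sum_j\int V_j\phi\cdot X_\beta(II_jIX_\beta)\phi .
\end{multline*}
We have $X_\beta(I_jX_\beta)=-(I_jX_\beta)X_\beta=-2mV_j$. The skew part of the Hessian is $-\sum_i(V_i\phi)\omega_i$. It lies in the $(-1)$-eigenspace and has squared norm $2m\mathsf B$. Taking first $I=\mathrm{Id}$, and then the sum over $I=I_1,I_2,I_3$, we get
\begin{align*}
\|\phi_{[3]}\|^2+\|\phi_{[-1]}\|^2-2m\mathsf B&=\mathsf A+4m\mathsf B,\\
3\|\phi_{[3]}\|^2-\|\phi_{[-1]}\|^2+2m\mathsf B&=-4m^2\mathsf B+4m\mathsf B .
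\end{align*}
Thus $\|\phi_{[3]}\|^2=\frac14\mathsf A-m(m-2)\mathsf B$ and $\|\phi_{[-1]}\|^2=\frac34\mathsf A+m(m+4)\mathsf B$. The pure trace part of $\phi_{[3]}$ has squared norm $\mathsf A/(2m)$, and the three norms follow from \eqref{lin}. For the last formula, polarize the expression for $\|\dot T^0\|^2$ and use
\[
\int\psi\,\dv\dv\dot T^0(\phi)=-\frac12\int\langle\dot T^0(\psi),\dot T^0(\phi)\rangle.\qedhere
\]
\end{proof}

\section{The first three heat invariants}\label{heat}

We abbreviate $a_j=a_j(\Ds)=c_j/c_0$.

\subsection{QC normal coordinates and local invariants}
An $Sp(n)Sp(1)$-frame at $q$ determines qc normal coordinates $(x,z)$ and a special frame, which is parallel along the curves $c\mapsto\delta_c\xi$ \cite{Ku}. We halve Kunkel's vertical coordinates. Then the generator of the dilations is $P=x_\alpha X_\alpha+2\sum_iz_iV_i$, and the connection forms of the special frame vanish on $P$. Invariants of weight four were studied in \cite{Ku} for a conformally normalized structure. We need them for an arbitrary one.

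\begin{lem}\label{invariants}
There are constants $\gamma_0,\dots,\gamma_7$, depending only on $n$, such that $a_1=\gamma_0S$,
\begin{equation}\label{form}
a_2=\gamma_1S^2+\gamma_2|T^0|^2+\gamma_3|U|^2+\gamma_4|W|^2+\gamma_5\Ds S+\gamma_6\dv\dv T^0,
\end{equation}
and, for every smooth real function $E$,
\begin{equation}\label{pot}
a_1(\Ds-E)=a_1+E,\qquad a_2(\Ds-E)=a_2+Ea_1+\tfrac12E^2+\gamma_7\Ds E .
\end{equation}
\end{lem}

\begin{proof}
Let $\theta=(\theta_\alpha,\eta_i)$ be the special coframe and $\Gamma$ the matrix of connection forms. The structure equations give, for the Lie derivative along $P$,
\[
\mathcal L_P\theta=d(\theta(P))+\Gamma\,\theta(P)+T(P,\cdot),\qquad\mathcal L_P\Gamma=R(P,\cdot).
\]
Also, applying $P$ to the components of a tensor $B$ gives the components of $\nabla_PB$. Now $\mathcal L_P$ multiplies terms of order $l$ by $l$, and $\theta(P)=(x,2z)$. By induction on the order, the Taylor coefficients of $\theta$ are universal polynomials in $T$, $R$ and their covariant derivatives at $q$, and the leading terms are those of \eqref{flat}.

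By \eqref{rec} and Proposition \ref{facts}(2), $a_j(\Ds-E)$ is a universal polynomial in $S$, $T^0$, $U$, $W$, $E$ and their covariant derivatives. Its value does not depend on the frame, so by averaging we may take it to be $Sp(n)Sp(1)$-invariant. Give the five tensors weight $2$, and let each horizontal or vertical derivative add $1$ or $2$ respectively. Constant rescaling of the metric shows that only terms of weight $2j$ are needed.

In weight $2$ the invariants are $S$ and $E$. In weight $4$, by \eqref{modules} and Schur's lemma, the quadratic invariants are $S^2,|T^0|^2,|U|^2,|W|^2,ES,E^2$. A linear invariant involves one vertical or two horizontal derivatives. The first case does not occur, because $\Ve_{\mathbb C}=\mathrm{Sym}^2\mathbb C^2$ is not in the list \eqref{modules}. For the second case, note that
\[
(\Ho\otimes\Ho)_{\mathbb C}=(\mathrm{Sym}^2\mathbb C^{2n}\oplus\Lambda^2_0\mathbb C^{2n}\oplus\mathbb C)\otimes(\mathrm{Sym}^2\mathbb C^2\oplus\mathbb C)
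\]
contains each of the first three modules once and does not contain the fourth. This leaves $\Ds S$, $\Ds E$, $\dv\dv T^0$ and $\dv\dv U$. The last one vanishes for $n=1$ and is eliminated by Proposition \ref{facts}(3) for $n\ge2$. Finally, a constant $E$ multiplies the heat kernel by $e^{tE}$, which fixes the coefficients of $E$, $ES$ and $E^2$.
\end{proof}

In particular $a_1(L)=\gamma_0'S$, and $a_2(L)$ is given by \eqref{form} with $\gamma_1,\gamma_5$ replaced by other constants $\gamma_1',\gamma_5'$. With $c=\frac12m(m+2)$, formula \eqref{pot} gives
\begin{equation}\label{prime}
\gamma_0=\gamma_0'+c,\qquad\gamma_1=\gamma_1'+c\gamma_0'+\tfrac12c^2,\qquad\gamma_5=\gamma_5'+c\gamma_7 .
\end{equation}

\subsection{The quaternionic Heisenberg group}
A hat denotes the Fourier transform in $z$. The dual variable is $\lambda\in\mathbb R^3$, and $y:=2|\lambda|$. Mehler's formula gives (see \cite{Ga})
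\begin{equation}\label{mehler}
\widehat K_t(x,\lambda)=\Big(\frac y{4\pi\sinh ty}\Big)^me^{-b_t|x|^2/4},\qquad b_t:=y\coth ty .
\end{equation}
We set
\[
w=\Big(\frac y{\sinh y}\Big)^m,\qquad J_k=\int_0^\infty y^kw\,dy,\qquad\av f=\frac1{J_2}\int_0^\infty f(y)\,w\,dy .
\]
Fourier inversion gives the value $c_0=(16n)^{3/2}(4\pi)^{-m-2}J_2$ found in \cite{La}. It also gives the rule
\begin{equation}\label{inversion}
\widehat k(0,\lambda)=f(y)\widehat K_1(0,\lambda)\quad\Longrightarrow\quad k(0)=\av{y^2f}K_1(0).
\end{equation}
With $h=y\coth y$ and $G=h(h-1)/y^2$, we define
\begin{equation}\label{mu}
\mu_1:=\av1,\qquad\mu_2:=m\av{G-\tfrac13}.
\end{equation}

We have $yw'=m(1-h)w$ and $yh'=h-h^2+y^2$. Integrating $(y^{k+1}w)'$ and $(y^{k+1}hw)'$, we find for $k>-1$
\begin{gather*}
m\int_0^\infty y^khw\,dy=(m+k+1)J_k,\\
m(m+1)\int_0^\infty y^{k+2}Gw\,dy=(k+1)(m+k+1)J_k+mJ_{k+2}.
\end{gather*}
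The second identity continues $J_k$ meromorphically to $\operatorname{Re}k>-3$. Taking $k=0$ and $k=-2$ we obtain
\begin{gather}
m\av h=(m+1)\mu_1,\qquad m(m+1)\av{h^2}=(m+1)(m+2)\mu_1+m,\label{id1}\\
-(m-1)J_{-2}/J_2=(m+1)\mu_2+\tfrac13m(m-2)\mu_1 .\label{id2}
\end{gather}

For $0<s<1$ put $r=1-s$. By \eqref{mehler},
\begin{equation}\label{gauss}
\frac{\widehat K_s(x,\lambda)\widehat K_r(x,\lambda)}{\widehat K_1(0,\lambda)}=\frac{e^{-|x|^2/(4v)}}{(4\pi v)^m},\qquad v:=\frac1{b_s+b_r}=\frac{\sinh sy\,\sinh ry}{y\sinh y}.
\end{equation}
We write $\mathbb E_s$ for the integral against this Gaussian probability density.

\begin{lem}\label{moments}
Let $\mathcal M(\phi)=K_1(0)^{-1}\int_0^1\int_\G\phi\,K_sK_{1-s}\,d\xi\,ds$. Then
\begin{gather*}
\mathcal M(|x|^2)=2\mu_1,\qquad\mathcal M(|x|^4)=6(m+1)\mu_2,\\
\mathcal M(|z|^2)=\tfrac52(m+1)\mu_2-\tfrac23(m-2)\mu_1 .
\end{gather*}
Moreover, $0<3\mu_2<\mu_1<m/3$ and $\gamma_7=-\mu_1/(2m)$.
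\end{lem}

\begin{proof}
Put $\tau=1-2s$ and $\Sigma=\sinh(\tau y)/\sinh y$. Then $v=(\cosh y-\cosh\tau y)/(2y\sinh y)$, and elementary integration gives
\begin{equation}\label{elem}
\begin{aligned}
\int_0^1v\,ds&=\frac{h-1}{2y^2},&\qquad\int_0^1v^2ds&=\frac{3G-1}{8y^2},\\
\int_0^1\tau\Sigma\,ds&=\frac{h-1}{y^2},&\int_0^1\Sigma^2ds&=\frac{1-G}2 .
\end{aligned}
\end{equation}
Under $\mathbb E_s$, the variable $\mathsf g=|x|^2/(4v)$ has mean $m$ and variance $m$. By Plancherel's theorem and \eqref{inversion},
\[
\mathcal M(|x|^2)=4m\av{y^2\textstyle\int_0^1 v\,ds},\qquad\mathcal M(|x|^4)=16m(m+1)\av{y^2\textstyle\int_0^1 v^2ds}.
\]
With \eqref{elem} and \eqref{id1}, these are the first two formulas. Since $0<v<sr\le\frac14$, they imply $0<3\mu_2<\mu_1$. Since $h-1<y^2/3$, we also have $\mu_1=m\av{h-1}<m/3$.

Next, Plancherel's theorem gives $\mathcal M(|z|^2)=\av{4\int_0^1\mathbb E_s(\ell_s\ell_r)\,ds}$, where $\ell_s=y\partial_y\log\widehat K_s$. The addition formula $h=v(b_sb_r+y^2)$ implies $v(b_s^2-y^2)=b_s-h$, and hence
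\[
\ell_s=m(vb_r-sh)-(\mathsf g-m)\big(vb_s-s(b_s-h)\big).
\]
It also implies $(b_s-h)(b_r-h)=h^2-y^2$ and $vb_s(b_r-h)=v(hb_r-y^2)$. Using $2vb_s=1+\Sigma$ and $2vb_r=1-\Sigma$, we get
\begin{align*}
4\mathbb E_s(\ell_s\ell_r)={}&m^2\big((1-h)^2-(\Sigma-\tau h)^2\big)\\
&+m\big(1-\Sigma^2-2h(1-\tau\Sigma)+4y^2v+(1-\tau^2)(h^2-y^2)\big).
\end{align*}
By \eqref{elem}, the integral of this expression over $s$ is
\[
m^2\big(\tfrac12-2h\big)-\tfrac32m-\tfrac23my^2+m(m+1)\big(\tfrac23h^2+\tfrac52G\big).
\]
The third formula now follows from \eqref{mu} and \eqref{id1}.

Finally, take $E=|x|^2$ on $\G$. By \eqref{rec} we have $a_2(\Dt-E)(0)=\mathcal M(|x|^2)=2\mu_1$, while $\Dt E=-4m$. So \eqref{pot} gives $\gamma_7$.
\end{proof}

\subsection{The sphere}

\begin{lem}\label{sphere}
We have $\gamma_0'=-\frac12(m+1)\mu_1$ and $\gamma_1'=\frac14m(m+1)\big(\mu_2+\frac{m-2}6\mu_1\big)$.
\end{lem}

\begin{proof}
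By the spectral expansion in \cite[Section 2.3]{BW}, the heat kernel of $\Ds$ on the diagonal of $\mathbb S^{4n+3}$ is a constant multiple of
\[
\sum_{k,l\ge0}(2k+l+m+1)(l+1)^2\binom{k+l+m}{m-1}\binom{k+m-1}{m-1}e^{-4(k(k+l+m+1)+nl)t}.
\]
Put $a=k+l+n+1$, $b=k+n$ and
\[
\Pi(a)=a\prod_{j=1}^{n-1}(a^2-j^2)=a^{m-1}-\sigma a^{m-3}+\cdots,\qquad\sigma=\frac{m(m-1)(m-2)}{24}.
\]
Since $L=\Ds+4n(n+1)$, the function $p_L(t,q,q)$ is a constant multiple of
\[
\sum_{a>b\ge1}(a+b)(a-b)^2\,\Pi(a)\Pi(b)\,e^{-4abt}=\sum_{a,b\ge1}(a^3-a^2b)\,\Pi(a)\Pi(b)\,e^{-4abt}.
\]
The Mellin transform of this sum is
\begin{equation}\label{mellin}
4^{-s}\Gamma(s)\big(Z(s-3)Z(s)-Z(s-2)Z(s-1)\big),\qquad Z(s):=\sum_{a\ge1}\Pi(a)a^{-s}.
\end{equation}
The function $Z$ is a finite sum of shifted Riemann zeta functions. Its poles are simple and lie in $\{m,m-2,\dots\}$, with residue $1$ at $m$ and $-\sigma$ at $m-2$. From $\sum_a\Pi(a)e^{-2ay}=(m-1)!\,(2\sinh y)^{-m}$ we obtain
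\[
\Gamma(s)Z(s)=(m-1)!\,2^{s-m}J_{s-m-1}.
\]
After division by $4^{-m-3}(m-1)!$, the residues of \eqref{mellin} at $s=m+3$, $m+2$, $m+1$ are therefore
\[
8J_2,\qquad-8(m+1)J_0,\qquad-32\sigma J_0-8m(m-1)J_{-2}.
\]
The expansion of $p_L$ exists by Proposition \ref{expansion}, so its first three coefficients are proportional to these residues. With \eqref{id2} we get
\[
a_1(L)=-(m+1)\mu_1,\qquad a_2(L)=m(m+1)\big(\mu_2+\tfrac{m-2}6\mu_1\big).
\]
The lemma follows because $S=2$ and $T^0=U=W=0$.
\end{proof}

\subsection{Conformal deformations}
Let $L_\epsilon$ be the operator \eqref{cov} on $M_0$.

\begin{lem}\label{first}
Suppose that near $0$ the function $\phi$ is a polynomial, homogeneous of order $2j>0$. Then $a_j(L_\epsilon)(0)=\epsilon(Q-2-2j)\mathcal M(\phi)$.
\end{lem}

\begin{proof}
Multiplication by $e^{(m+2)\epsilon\phi}$ conjugates $L_\epsilon$ to $D=e^{-2\epsilon\phi}\Dt$. This is the sublaplacian of the deformed metric for the measure $e^{2\epsilon\phi}d\xi$. As $\phi(0)=0$, the two operators have the same coefficients $a_j$ at $0$. We have $D_l=0$ for $0<l<2j$ and $D_{2j}=-2\epsilon\phi\Dt$. Hence \eqref{rec} gives
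\[
k_{2j}(1,0)=-2\epsilon\int_0^1(\partial_2\Phi)(1-s,s)\,ds,\qquad\Phi(r,s):=\int_\G\phi\,K_rK_s\,d\xi ,
\]
where $\phi$ now denotes the polynomial. The function $\Phi$ is homogeneous of degree $j-Q/2$. For $f(s)=\Phi(1-s,s)$, Euler's identity reads
\[
(\partial_2\Phi)(1-s,s)=(j-Q/2)f(s)+(1-s)f'(s).
\]
Since $f(0)=\phi(0)K_1(0)=0$, the integral of the right side is $(j+1-Q/2)\int_0^1f\,ds$.
\end{proof}

\begin{lem}\label{conformal}
Put $e_1=\frac38\mu_2$ and $e_2=\frac16m(5m-4)\mu_2-\frac29m(m-2)\mu_1$. Then
\begin{gather}
\frac2m\gamma_5'-\frac32\gamma_6=e_1,\qquad2m(m+4)\gamma_6=e_2,\label{sys1}\\
\begin{aligned}
\frac4{m^2}\gamma_1'+3\gamma_2+\frac{m-2}{4m}\gamma_3&=(m+1)e_1,\\
4m(m+4)\gamma_2-m(m-2)\gamma_3&=-(m+1)e_2 .
\end{aligned}\label{sys2}
\end{gather}
\end{lem}

\begin{proof}
For the moment let $e_1,e_2$ be defined by \eqref{sys1}. By Lemmas \ref{invariants} and \ref{hessian},
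\begin{equation}\label{lina2}
a_2(L_\epsilon)=\epsilon\Big(e_1\Dt^2\phi+e_2\sum_iV_i^2\phi\Big)+O(\epsilon^2).
\end{equation}
From \eqref{flat} we compute $\Dt|x|^4=-8(m+1)|x|^2$, $\Dt|z|^2=-6|x|^2$ and $\Dt|x|^2=-4m$. Lemma \ref{first}, applied to $|x|^4$ and $|z|^2$, therefore gives
\[
32m(m+1)e_1=2m\,\mathcal M(|x|^4),\qquad24m\,e_1+6e_2=2m\,\mathcal M(|z|^2).
\]
By Lemma \ref{moments}, $e_1$ and $e_2$ have the stated values.

We now use the argument of \cite{BO,PR}. The operator $L_\epsilon$ is unitarily equivalent to $e^{-\epsilon\phi}\Dt e^{-\epsilon\phi}$, which has a fixed domain in $L^2(M_0)$. By Duhamel's formula,
\[
\partial_\epsilon\tr e^{-tL_\epsilon}=2t\tr(\phi L_\epsilon e^{-tL_\epsilon})=-2t\,\partial_t\tr(\phi\,e^{-tL_\epsilon}).
\]
Integrate this identity in $\epsilon$, and over $[t,2t]$ against $dt/t$. No derivatives remain, so we may insert the uniform expansion of Proposition \ref{expansion} and compare coefficients. The result is
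\[
\frac d{d\epsilon}\int_{M_0}a_2(L_\epsilon)\,d\mathcal P_\epsilon=(Q-4)\int_{M_0}\phi\,a_2(L_\epsilon)\,d\mathcal P_\epsilon .
\]
On the left the divergence terms integrate to zero, and on the right we use \eqref{lina2}. Since $Q-4=2(m+1)$, the terms of order $\epsilon$ give
\[
\gamma_1'\|\dot S\|^2+\gamma_2\|\dot T^0\|^2+\gamma_3\|\dot U\|^2=(m+1)(e_1\mathsf A-e_2\mathsf B).
\]
The quadratic forms $\mathsf A$ and $\mathsf B$ belong to differential operators of orders four and two, so they are linearly independent. Lemma \ref{hessian} now yields \eqref{sys2}.
\end{proof}

\subsection{A qc manifold over Taub--NUT space}
The examples used so far have $W=0$. To find $\gamma_4$, take a hyperk\"ahler manifold whose K\"ahler forms are exact, $2\omega_i=d\varpi_i$, and equip its product with $\mathbb R^3$ with the forms $\eta_i=dz_i+\varpi_i$. This is a qc manifold with $V_i=\partial_{z_i}$. Its Biquard connection is the lifted Levi-Civita connection, with the $V_i$ parallel. Thus $S=0$, $T^0=U=0$, and $W$ is the Riemann tensor of the base (compare \cite{IMV2}).

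\begin{lem}\label{nut}
We have
\[
\gamma_4=\frac1{96}\av{1-\frac3{\sinh^2y}+\frac{3y^2}{\sinh^4y}}>0 .
\]
\end{lem}

\begin{proof}
As the base we take the product of Taub--NUT space and flat $\mathbb H^{n-1}$. After Fourier transformation in $z$, the flat factor multiplies every $\widehat k_j$ by the same Mehler kernel. It does not affect the ratio $\widehat k_4/\widehat k_0$, which we may therefore compute in four dimensions.

\emph{Step 1: the operator.} On $\mathbb C^2$, with flat metric $g_0$, write $\zeta_j=\sqrt{u_j}\,e^{\sqrt{-1}\vartheta_j}$. For $\epsilon>0$ put
\begin{gather*}
u=u_1+u_2,\qquad H=1+\epsilon u,\qquad\Theta=u_1d\vartheta_1-u_2d\vartheta_2,\\
\pi_1=\tfrac12(u_1-u_2),\qquad\pi_2+\sqrt{-1}\,\pi_3=\zeta_1\zeta_2 .
\end{gather*}
The Taub--NUT metric and its K\"ahler forms are, in Gibbons--Hawking form (see \cite{Le}),
\[
g_\epsilon=Hg_0+(H^{-1}-H)u^{-1}\Theta^2,\qquad\omega_i=u^{-1}(d\pi_i\wedge\Theta+H\,d\pi_j\wedge d\pi_k),
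\]
where $(i,j,k)$ is cyclic. Let $\varpi_i$ be the primitive of $2\omega_i$ that vanishes on the Euler field of $\mathbb C^2$. In particular,
\[
\varpi_1=u_1(1+\epsilon u_2)\,d\vartheta_1+u_2(1+\epsilon u_1)\,d\vartheta_2 .
\]
The dilations only rescale $\epsilon$. So for $D=\Ds$, the operator $D_{2j}$ is the term of order $\epsilon^j$, and the odd $D_l$ vanish.

A linear action of $Sp(1)$ preserves $g_\epsilon$ and rotates the triples $(\pi_i)$, $(\omega_i)$ and $(\varpi_i)$. Hence $\widehat k_j(1,0,\lambda)$ depends only on $y$, and we take $\lambda=(y/2,0,0)$. Then the $\widehat k_j$ are independent of $\vartheta_1,\vartheta_2$. The vector field dual to $\varpi_1$ is divergence free and tangent to the torus orbits. So on such functions $\Ds$ acts as
\begin{equation}\label{magnetic}
-H^{-1}\Lambda+\frac{y^2}4\Upsilon,\qquad\Lambda:=4\sum_j\partial_{u_j}u_j\partial_{u_j},
\end{equation}
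where
\[
\Upsilon:=|\varpi_1|^2_{g_\epsilon}=H^{-1}|\varpi_1|^2_{g_0}+(H-H^{-1})\frac{(u_1-u_2)^2}u=H^{-1}\sum_ju_j(1+\epsilon u_j)^2 .
\]

\emph{Step 2: the recursion.} Let $\varphi=u+\frac\epsilon2(u_1^2+u_2^2)$, which is the K\"ahler potential of \cite{Le}, and let $Y=u_1^2-4u_1u_2+u_2^2$. Direct calculation gives
\[
\Lambda\varphi=8H,\qquad|d\varphi|^2_{g_\epsilon}=4\Upsilon,\qquad\Lambda Y=0,\qquad\Upsilon-\varphi=\frac\epsilon2Y+\frac{\epsilon^2uu_1u_2}H .
\]
Write $b=b_t$. The function $\big(\frac y{4\pi\sinh ty}\big)^2e^{-b\varphi/4}\Psi$ solves the heat equation of \eqref{magnetic} if and only if
\[
\partial_t\Psi=H^{-1}\Lambda\Psi-2bH^{-1}\sum_ju_j(1+\epsilon u_j)\partial_{u_j}\Psi+\frac{b^2-y^2}4(\Upsilon-\varphi)\Psi .
\]
Insert $\Psi=1+\epsilon\Psi_1+\epsilon^2\Psi_2+\cdots$. The equation of order $\epsilon$ is solved by $\Psi_1=\varsigma(t)Y$, provided that $\varsigma'+4b\varsigma=(b^2-y^2)/8$. We take
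\[
\varsigma(t)=\frac{y\,\mathsf n(ty)}{8\sinh^4ty},\qquad\mathsf n(\tau):=\int_0^\tau\sinh^2\tau'\,d\tau'=\frac{\sinh\tau\cosh\tau-\tau}2 .
\]
The equation of order $\epsilon^2$ is $\partial_t\Psi_2=\Lambda\Psi_2-2b\sum_ju_j\partial_{u_j}\Psi_2+f$, with
\[
f=\Big(\frac{b^2-y^2}4-4b\varsigma\Big)uu_1u_2+\frac{b^2-y^2}8\,\varsigma\,Y^2 .
\]
We solve it by defining $\widehat K_t\Psi_2$ to be the Duhamel integral of $\widehat K_tf$. The terms of order $\epsilon$ and $\epsilon^2$ in our ansatz then satisfy the same differential equations as $\widehat k_2$ and $\widehat k_4$. Since $b$ and $\varsigma$ are $O(1/t)$, they tend to $0$ in $L^1$ as $t\to0$. So they equal $\widehat k_2$ and $\widehat k_4$, and by \eqref{gauss}
\[
\frac{\widehat k_4(1,0,\lambda)}{\widehat K_1(0,\lambda)}=\epsilon^2\Psi_2(1,0),\qquad\Psi_2(1,0)=\int_0^1\mathbb E_s(f(s))\,ds .
\]

\emph{Step 3: the integral.} Under $\mathbb E_s$, the variables $u_1,u_2$ are independent and exponentially distributed with mean $4v$. Hence $\mathbb E_s(uu_1u_2)=4(4v)^3$ and $\mathbb E_s(Y^2)=24(4v)^4$. Substituting $\tau=sy$, $\mathsf s=\sinh\tau$ and $\mathsf r=\sinh(y-\tau)$, we obtain
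\[
\Psi_2(1,0)=\frac{32}{y^2\sinh^4y}\int_0^y\Big(2\mathsf s\mathsf r^3\sinh y+\mathsf n\,\frac{3\mathsf r^4-4\mathsf r^3\sinh y\cosh\tau}{\mathsf s^2}\Big)d\tau .
\]
We have $\sinh y\cosh\tau=\mathsf r+\mathsf s\cosh y$ and $\cosh\tau\cosh(y-\tau)=\cosh y-\mathsf{sr}$. So the fraction in the integrand equals $(\mathsf r^4\coth\tau)'-4\mathsf r^4$. Using $\sinh y=\mathsf s\cosh(y-\tau)+\mathsf r\cosh\tau$, we see that the whole integrand equals
\[
\big(\mathsf n\,\mathsf r^4\coth\tau-\tfrac12\mathsf s^2\mathsf r^4\big)'+2\tau\mathsf r^4 .
\]
The boundary terms vanish. Since $(\sinh^4y-3\sinh^2y+3y^2)''=16\sinh^4y$, we conclude that
\begin{equation}\label{psi2}
\begin{aligned}
\Psi_2(1,0)&=\frac{64}{y^2\sinh^4y}\int_0^y(y-\tau)\sinh^4\tau\,d\tau\\
&=\frac4{y^2}\Big(1-\frac3{\sinh^2y}+\frac{3y^2}{\sinh^4y}\Big).
\end{aligned}
\end{equation}
The first expression is positive and tends to $32/15$ as $y\to0$.

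At $\lambda=0$ the recursion is that of the Laplace--Beltrami operator of $g_\epsilon$. On a Ricci-flat manifold its normalized $t^2$-coefficient is $|\mathrm{Riem}|^2/180$ \cite{Gi}. Therefore $|W|^2=180\cdot\frac{32}{15}\epsilon^2=384\epsilon^2$ at the origin. By \eqref{form} and \eqref{inversion} we have $384\gamma_4=\av{y^2\Psi_2(1,0)}$, and \eqref{psi2} completes the proof.
\end{proof}

\subsection{Third heat invariant}
We can now prove the main result.

\begin{thm}\label{main}
Let $M$ be a complete qc manifold of dimension $4n+3$. Put $m=2n$ and $S=\kappa/(8n(n+2))$, and let $\mu_1,\mu_2$ be the constants \eqref{mu}. Then, locally uniformly in $q$,
\[
p(t,q,q)=\frac{c_0}{t^{2n+3}}\Big(1+\gamma_0S(q)\,t+a_2(q)\,t^2+O(t^3)\Big)\quad\text{as }t\to0,
\]
where
\[
a_2=\gamma_1S^2+\gamma_2|T^0|^2+\gamma_3|U|^2+\gamma_4|W|^2+\gamma_5\Ds S+\gamma_6\dv\dv T^0
\]
and
\begin{align*}
\gamma_0&=\tfrac12\big(m(m+2)-(m+1)\mu_1\big),\\
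\gamma_1&=\frac{m^2(m+2)^2}8+\frac{m(m+1)}{24}\big(6\mu_2-(5m+14)\mu_1\big),\\
\gamma_2&=\frac{m-5}{24}\mu_2-\frac{m-2}{36}\mu_1,\\
\gamma_3&=(m+2)\Big(\mu_2-\frac{\mu_1}3\Big),\\
\gamma_4&=\frac1{96}\av{1-\frac3{\sinh^2y}+\frac{3y^2}{\sinh^4y}},\\
\gamma_5&=\frac m{2(m+4)}\Big((m+1)\mu_2-\frac{m-2}6\mu_1\Big)-\frac{m+2}4\mu_1,\\
\gamma_6&=\frac1{m+4}\Big(\frac{5m-4}{12}\mu_2-\frac{m-2}9\mu_1\Big).
\end{align*}
For every $n\ge1$ we have $\gamma_0,\gamma_1,\gamma_4>0$ and $\gamma_2,\gamma_3<0$.
\end{thm}

\begin{proof}
The form of the expansion is given by Proposition \ref{expansion} and Lemma \ref{invariants}. Lemma \ref{sphere} gives $\gamma_0'$ and $\gamma_1'$, and \eqref{sys1} gives $\gamma_5'$ and $\gamma_6$. Then \eqref{prime}, with $\gamma_7=-\mu_1/(2m)$, gives $\gamma_0,\gamma_1,\gamma_5$. Adding $4m^2$ times the first equation of \eqref{sys2} to the second eliminates $\gamma_3$:
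\[
16m(m+1)\gamma_2=(m+1)(4m^2e_1-e_2)-16\gamma_1' .
\]
This gives $\gamma_2$. For $n\ge2$ either equation then gives $\gamma_3$. For $n=1$ the value of $\gamma_3$ is immaterial, because $U=0$. The value and the sign of $\gamma_4$ are in Lemma \ref{nut}.

The other signs follow from $0<3\mu_2<\mu_1<m/3$. This is immediate for $\gamma_0$ and $\gamma_3$. Next,
\[
72\gamma_1>m^2\big(9(m+2)^2-(m+1)(5m+14)\big)>0.
\]
For $m=2,4$ the formula shows directly that $\gamma_2<0$. For $m\ge6$ we have $72\gamma_2<\big((m-5)-2(m-2)\big)\mu_1<0$.
\end{proof}

\begin{rem}
For $n=1$ we have $Z(s)=\zeta(s-1)$ in \eqref{mellin}. Hence $J_2=\pi^4/30$, $J_0=\pi^2/6$ and $J_{-2}=-1$, so that $\mu_1=5/\pi^2$ and $\mu_2=10/\pi^4$. In this dimension \eqref{sys2} consists of two equations for the single unknown $\gamma_2$. Both give $\gamma_2=-5/(4\pi^4)$, which is a check on Lemmas \ref{hessian}, \ref{moments} and \ref{sphere}.
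\end{rem}

\begin{rem}
The constant in the relation $c_1=C_n\kappa$ of \cite{La} is $C_n=c_0\gamma_0/(8n(n+2))$. This differs from the value printed in the March 2021 preprint of \cite{La}. Apart from the normalization of the measure, that value corresponds to $2\gamma_0=(m+1)^2+(m+1)\mu_1$. Ours can be confirmed without the sphere. For $\phi=|x|^2$, Lemma \ref{first} gives $a_1(L_\epsilon)(0)=4(m+1)\mu_1\epsilon$, while $\dot S=-8$ by \eqref{lin}. So again $\gamma_0'=-\frac12(m+1)\mu_1$.
\end{rem}

The torsion and the conformal curvature enter $a_2$ with opposite signs. The operator $\Ds^\Ve$ allows us to separate them.

\begin{thm}\label{vertical}
Let $\nu=\av{1-y^2/\sinh^2y}>0$. On every complete qc manifold,
\[
\tr a_2(\Ds^\Ve)=3a_2-2\nu|T^0|^2-\Big(8\nu+\frac{16\mu_1}m\Big)|U|^2 .
\]
\end{thm}

\begin{proof}
The connection $\nabla'$ of Proposition \ref{facts}(5) agrees with $\nabla$ in horizontal directions, so it defines the same operator $\Ds^\Ve$. In qc normal coordinates at $q$, trivialize $\Ve$ by $\nabla'$-parallel transport along the curves $c\mapsto\delta_c\xi$. Write the connection form as $A=\sum_iA_i\mathsf e_i$, where $\mathsf e_i=V_i(q)\times(\cdot)$. Then $\tr\mathsf e_i=0$ and $\tr(\mathsf e_i\mathsf e_j)=-2\delta_{ij}$. From $A(P)=0$ we get $\mathcal L_PA=R'(P,\cdot)$. So the expansion of $A_i$ starts in order two, with the term $\frac12F_i(X_\alpha,X_\beta)(q)\,x_\alpha dx_\beta$.

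Sort the terms of $k_4(1,0)$ in \eqref{rec} by their degree in $A$. The terms of degree zero contribute $3a_2$ to $\tr a_2(\Ds^\Ve)$, and those of degree one are trace-free. Each factor $A$ has order at least two. So the remaining terms have degree two and involve only the flat model and the leading part of $A$. It follows that
\[
\tr a_2(\Ds^\Ve)(q)=3a_2(q)+2\sum_ia_2(D^{F_i})(0),
\]
where, for a constant skew matrix $F$, we let $D^F=-\sum_\alpha\big(X_\alpha+\frac{\sqrt{-1}}2F_{\beta\alpha}x_\beta\big)^2$ on $\G$.

The Fourier transform of $D^F$ is the Laplacian on $\mathbb R^{4n}$ with constant magnetic field $B=yI-F$, where $I=\sum_i\lambda_i(I^i_{\alpha\beta})/|\lambda|$. By Mehler's formula, its heat kernel at time $1$ at the origin is
\[
(4\pi)^{-m}\exp\big(\tfrac12\tr\psi(\sqrt{-1}B)\big),\qquad\psi(y):=\log\frac y{\sinh y},
\]
and $\widehat k_4(1,0,\lambda)$ is the part of this expression that is quadratic in $F$. The linear term of the exponent is a multiple of $\tr(IF)$. Let $F^+$ and $F^-$ be the parts of $F$ that commute and anticommute with $I$. They respectively preserve and exchange the two eigenspaces of $\sqrt{-1}\,yI$, whose eigenvalues are $\pm y$. By second order perturbation of the eigenvalues, the quadratic term of the exponent is
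\[
\frac14\Big(\psi''(y)|F^+|^2+\frac{\psi'(y)}y|F^-|^2\Big).
\]

By Proposition \ref{facts}(4), each $F_i$ is the sum of two orthogonal parts. The part coming from $T^0$ commutes with $I_1,I_2,I_3$, and the squared norms of these three parts add up to $4|T^0|^2$. The other part is $\pm4UI_i$. Hence $\tr(IF_i)=0$, and for every direction of $\lambda$
\[
\sum_i|F_i^+|^2=4|T^0|^2+16|U|^2,\qquad\sum_i|F_i^-|^2=32|U|^2 .
\]
The theorem now follows from \eqref{inversion}, because $\av{y^2\psi''}=-\nu$ and $\av{y\psi'}=\av{1-h}=-\mu_1/m$.
\end{proof}

\subsection{Spectral invariants}
Let $M$ be compact. Then $\Ds$ and $\Ds^\Ve$ have discrete spectra, and their heat traces are obtained by integrating over the diagonal. The divergence terms integrate to zero, and $\gamma_0\ne0$. So Theorem \ref{main} and Proposition \ref{facts}(6) give the following.

\begin{cor}\label{scalar}
The spectrum of $\Ds$ on a compact qc manifold determines the dimension, the Popp volume, $\int_M\kappa\,d\mathcal P$ and
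\[
\int_M\big(\gamma_1S^2+\gamma_2|T^0|^2+\gamma_3|U|^2+\gamma_4|W|^2\big)\,d\mathcal P .
\]
In particular, isospectral compact qc-Einstein manifolds have the same $\kappa$ and the same $\int_M|W|^2d\mathcal P$.
\end{cor}

Because of the opposite signs, this does not settle whether the spectrum of $\Ds$ alone determines the sphere among all compact qc manifolds, and we leave that question open. With both spectra, no assumption on the second manifold is needed.

\begin{cor}\label{patodi}
Let $M$ and $M'$ be compact qc manifolds that are isospectral for both $\Ds$ and $\Ds^\Ve$.
\begin{enumerate}
\item If $M$ is qc-Einstein, then so is $M'$, with the same dimension, Popp volume, qc scalar curvature and $L^2$-norm of $W$.
\item If $M$ is qc-Einstein with $W=0$, then $M'$ is locally isomorphic to $M$.
\item If $M$ is the standard sphere $\mathbb S^{4n+3}$, then $M'$ is isomorphic to $M$.
\end{enumerate}
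Here an isomorphism preserves $\Ho$, its metric and its quaternionic structure.
\end{cor}

\begin{proof}
By Theorem \ref{vertical}, the two spectra determine
\[
\int_M\Big(2\nu|T^0|^2+\Big(8\nu+\frac{16\mu_1}m\Big)|U|^2\Big)d\mathcal P,
\]
which vanishes exactly on qc-Einstein manifolds. Together with Corollary \ref{scalar}, this proves (1).

In case (2), both manifolds have $T^0=U=W=0$ and the same constant $S$. By Proposition \ref{facts}(2), the tensors $T$ and $R$ have the same constant components in all $Sp(n)Sp(1)$-frames of $M$ and $M'$. In particular they are parallel. A linear map taking one such frame to another therefore extends to a local affine isomorphism \cite[Chapter VI, Theorem 7.4]{KN}. This map preserves the $Sp(n)Sp(1)$-structures, since they are parallel.

In case (3), the Biquard connections are complete, because they are metric connections on compact manifolds. The local isomorphism thus extends to an isomorphism from $\mathbb S^{4n+3}$ onto the universal cover of $M'$ \cite[Chapter VI, Theorem 7.8]{KN}. As $M$ and $M'$ have the same Popp volume, the covering has one sheet.
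\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} D. Barilari, \emph{Trace heat kernel asymptotics in 3D contact sub-Riemannian geometry}, J. Math. Sci. 195 (2013).

\bibitem{BW} F. Baudoin, J. Wang, \emph{The subelliptic heat kernels of the quaternionic Hopf fibration}, Potential Anal. 41 (2014); arXiv:1310.5938.

\bibitem{BMLV} W. Bauer, I. Markina, A. Laaroussi, G. Vega-Molino, \emph{Local invariants and geometry of the sub-Laplacian on H-type foliations}, arXiv:2209.02168.

\bibitem{BGS} R. Beals, P. C. Greiner, N. K. Stanton, \emph{The heat equation on a CR manifold}, J. Differential Geom. 20 (1984).

\bibitem{BA} G. Ben Arous, \emph{D\'eveloppement asymptotique du noyau de la chaleur hypoelliptique sur la diagonale}, Ann. Inst. Fourier 39 (1989).

\bibitem{Biq} O. Biquard, \emph{M\'etriques d'Einstein asymptotiquement sym\'etriques}, Ast\'erisque 265 (2000).

\bibitem{BO} T. Branson, B. \O rsted, \emph{Conformal indices of Riemannian manifolds}, Compositio Math. 60 (1986).

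\bibitem{CHT} Y. Colin de Verdi\`ere, L. Hillairet, E. Tr\'elat, \emph{Small-time asymptotics of hypoelliptic heat kernels near the diagonal, nilpotentization and related results}, Ann. H. Lebesgue 4 (2021).

\bibitem{Du} D. Duchemin, \emph{Quaternionic contact structures in dimension 7}, Ann. Inst. Fourier 56 (2006).

\bibitem{Ga} B. Gaveau, \emph{Principe de moindre action, propagation de la chaleur et estim\'ees sous elliptiques sur certains groupes nilpotents}, Acta Math. 139 (1977).

\bibitem{Gi} P. B. Gilkey, \emph{Invariance theory, the heat equation, and the Atiyah--Singer index theorem}, 2nd ed., CRC Press, 1995.

\bibitem{IMV} S. Ivanov, I. Minchev, D. Vassilev, \emph{Quaternionic contact Einstein structures and the quaternionic contact Yamabe problem}, Mem. Amer. Math. Soc. 231 (2014); arXiv:math/0611658.

\bibitem{IMV2} S. Ivanov, I. Minchev, D. Vassilev, \emph{Quaternionic contact Einstein manifolds}, Math. Res. Lett. 23 (2016); arXiv:1306.0474.

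\bibitem{IPV1} S. Ivanov, A. Petkov, D. Vassilev, \emph{The sharp lower bound of the first eigenvalue of the sub-Laplacian on a quaternionic contact manifold}, J. Geom. Anal. 24 (2014).

\bibitem{IPV2} S. Ivanov, A. Petkov, D. Vassilev, \emph{The sharp lower bound of the first eigenvalue of the sub-Laplacian on a quaternionic contact manifold in dimension seven}, Nonlinear Anal. 93 (2013).

\bibitem{IV} S. Ivanov, D. Vassilev, \emph{Conformal quaternionic contact curvature and the local sphere theorem}, J. Math. Pures Appl. 93 (2010); arXiv:0707.1289.

\bibitem{KN} S. Kobayashi, K. Nomizu, \emph{Foundations of differential geometry}, Vol. I, Interscience, 1963.

\bibitem{Ku} C. S. Kunkel, \emph{Quaternionic contact normal coordinates}, arXiv:0807.0465.

\bibitem{La} A. Laaroussi, \emph{Heat kernel asymptotics for quaternionic contact manifolds}, arXiv:2103.00892.

\bibitem{Le} C. LeBrun, \emph{Complete Ricci-flat K\"ahler metrics on $\mathbb C^n$ need not be flat}, Proc. Sympos. Pure Math. 52, Part 2 (1991).

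\bibitem{PR} T. Parker, S. Rosenberg, \emph{Invariants of conformal Laplacians}, J. Differential Geom. 25 (1987).

\bibitem{Pa} V. K. Patodi, \emph{Curvature and the fundamental solution of the heat operator}, J. Indian Math. Soc. 34 (1970).

\bibitem{Sa} S. Salamon, \emph{Quaternionic K\"ahler manifolds}, Invent. Math. 67 (1982).

\bibitem{St} N. K. Stanton, \emph{Spectral invariants of CR manifolds}, Michigan Math. J. 36 (1989).

\end{thebibliography}

\end{document}
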